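\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\smd}{smd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
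\DeclareMathOperator{\coh}{coh}

\begin{document}

\begin{center}
{\Large\bf Cotorsion pairs and $t$-structures in higher Calabi-Yau categories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study $t$-structures and cotorsion pairs in a Hom-finite $d$-Calabi-Yau triangulated category, for arbitrary $d$ and over any field. We prove that every $t$-structure comes from a direct sum decomposition as soon as the category is built from one object in $d$ steps. In particular, an indecomposable $d$-Calabi-Yau category with a $d$-cluster tilting object has only the two trivial $t$-structures, which was known for $d=2$. From this we deduce a classification of all $(d-1)$-cotorsion pairs in such categories. The same argument shows that a non-zero $d$-Calabi-Yau category with a bounded $t$-structure has Rouquier dimension at least $d$. This bound is attained for every $d\geq1$.
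\end{abstract}

\section{Introduction}

Torsion pairs go back to Dickson \cite{D66}, who defined them in abelian categories. Their triangulated counterparts, and the equivalent notion of cotorsion pairs, are due to Iyama-Yoshino \cite{IY08} and Nakaoka \cite{Na11}. They include both $t$-structures \cite{BBD82} and cluster tilting subcategories. To include higher cluster tilting subcategories one uses $n$-cotorsion pairs. These were defined by Huerta-Mendoza-P\'erez \cite{HMP21} for abelian categories and by P.~Zhou \cite{Z19} in a setting which contains triangulated categories; see also \cite{MNO26}.

In Calabi-Yau dimension two, cotorsion pairs are well understood. Holm-J{\o}rgensen-Rubey \cite{HJR11} described them for cluster categories of type $A$. Zhang-Zhou-Zhu \cite{ZZZ12} showed that the cluster category of a connected marked surface without punctures has no non-trivial $t$-structures, and that there are $2^m$ cotorsion pairs with a given core, where $m$ counts the pieces into which the core cuts the surface. Zhou-Zhu \cite{ZZ12} extended both statements to all $2$-Calabi-Yau categories with a cluster tilting object. An extriangulated version is given in \cite{CZZ19}, and finite $2$-Calabi-Yau categories without cluster tilting objects are treated in \cite{CZ16}.

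The paper \cite{ZZ12} contains a decomposition theorem for $d$-Calabi-Yau categories with a $d$-cluster tilting subcategory for all $d\geq2$, but it determines $t$-structures only for $d=2$. Its proof shows that the truncations of a cluster tilting object are again rigid, and this step uses $d=2$. To our knowledge, the case $d\geq3$ has remained open. Some finiteness is needed, since the category generated by a $d$-spherical object has non-trivial $t$-structures \cite{HJY13}.

In this paper we settle the question for all $d$, under a hypothesis weaker than the existence of a $d$-cluster tilting object. We call a triangulated category $\C$ \emph{$d$-generated} if there is an object $T$ such that every object is a direct summand of one in
$$\add T*\add T[1]*\cdots*\add T[d-1].$$
The object $T$ need not be rigid, and $\C$ need not have an enhancement. We prove that a $d$-generated $d$-Calabi-Yau category with $m$ indecomposable factors has exactly $2^m$ $t$-structures. We then classify its $(d-1)$-cotorsion pairs: the core is always given by a $d$-rigid object $I$, every such $I$ occurs, and the pairs with this core correspond to the sets of indecomposable factors of the Iyama-Yoshino reduction at $I$. For $d=2$ this contains the classification in \cite{ZZ12}, and hence the one in \cite{ZZZ12}. The passage from $t$-structures to cotorsion pairs by reduction follows the plan of these two papers and of \cite{ZZ11}.

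The treatment of $t$-structures is different. It uses the ghost lemma, in the way Rouquier \cite{R08} used it to bound dimensions of triangulated categories from below. The new point is a chain of $d$ ghost morphisms which stays inside the coaisle, so that its last object can be tested against the chain itself. As a by-product, the Rouquier dimension is at least the Calabi-Yau dimension whenever there is a bounded $t$-structure. A link between these two dimensions was asked for by Keller \cite{K05}.

The paper is arranged as follows. Section 2 collects what we need on generation, $n$-cotorsion pairs and subfactor categories. In Section 3 we prove the key result (Theorem \ref{key}), which compares generation with the Serre functor, and we show that the resulting dimension bound is optimal. In Section 4 we determine the $t$-structures (Theorem \ref{tstr}) and the $(d-1)$-cotorsion pairs (Theorem \ref{class}). These are the two main results.

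Throughout, $k$ is any field and $D=\Hom_k(-,k)$. All triangulated categories are $k$-linear, Hom-finite and Krull-Schmidt.

\section{Preliminaries}

\subsection{Triangulated categories and generation}

Let $\C$ be a triangulated category with shift $[1]$, and write $\Ext^i(M,N)=\Hom(M,N[i])$. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. For classes of objects $\A$ and $\B$, the class $\A*\B$ consists of the middle terms of triangles $A\to E\to B\to A[1]$ with $A\in\A$ and $B\in\B$. We write $\smd\A$ for the class of direct summands of objects of $\A$. The operation $*$ is associative, and $\smd\A*\smd\B\subset\smd(\A*\B)$.

A Serre functor is an autoequivalence $\Se$ with bifunctorial isomorphisms $\Hom(M,N)\cong D\Hom(N,\Se M)$. It commutes with $[1]$ up to isomorphism. If $[d]$ is a Serre functor, then $\C$ is $d$-Calabi-Yau ($d$-CY).

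\begin{defn}
Let $d\geq1$. The category $\C$ is \emph{$d$-generated} if $\C=\smd(\T*\T[1]*\cdots*\T[d-1])$, where $\T=\add T$ for some object $T$.
\end{defn}

One gets the same notion by requiring $\C=\smd(\T*\cdots*\T)$ with $d$ factors, since $T$ may be replaced by a finite sum of its shifts. The \emph{Rouquier dimension} $\dim\C$ \cite{R08} is the least $e$ such that $\C=\smd(\G*\cdots*\G)$ with $e+1$ factors, where $\G=\add\{G[m]\mid m\in\mathbb Z\}$ for some object $G$. So a $d$-generated category has dimension less than $d$.

Consider the equivalence relation on indecomposable objects generated by the condition that $\Ext^i(M,N)\neq0$ for some $i\in\mathbb Z$. The additive closures of its classes are the \emph{blocks} of $\C$. They are triangulated subcategories, and $\C$ is their direct sum. We call $\C$ indecomposable if it has one block. A $d$-generated category has finitely many blocks, because each block contains a non-zero summand of $T$.

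We will use the ghost lemma (see \cite{R08}) in the following form.

\begin{lem}\label{ghost}
Let $\A_0,\dots,\A_{d-1}$ be subcategories and put $\A=\A_0*\cdots*\A_{d-1}$. Let $\varphi_j\colon N_j\to N_{j+1}$, $0\leq j<d$, be morphisms with composite $\varphi\colon N_0\to N_d$. Then $\varphi=0$ in each of the following cases.
\begin{itemize}
\item[$(1)$] $N_d\in\smd\A$, and $\Hom(\varphi_j,A)=0$ for all $j$ and all $A\in\A_j$.
\item[$(2)$] $N_0\in\smd\A$, and $\Hom(A,\varphi_j)=0$ for all $j$ and all $A\in\A_j$.
\end{itemize}
\end{lem}

\begin{proof}
For (1), let $g\colon N_d\to V$ with $V\in\A$, and take a triangle $V'\to V\to A\to V'[1]$ with $V'\in\A_0*\cdots*\A_{d-2}$ and $A\in\A_{d-1}$. The composite of $g\varphi_{d-1}$ with $V\to A$ vanishes, so $g\varphi_{d-1}$ factors through $V'$. Induction on $d$ gives $g\varphi=0$. Now take $g$ to be a split monomorphism. Part (2) is dual.
\end{proof}

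We write a $t$-structure as $(\C^{\leq0},\C^{\geq0})$, with $\C^{\leq m}=\C^{\leq0}[-m]$ and $\C^{\geq m}=\C^{\geq0}[-m]$. The subcategories $\C^{\leq0}$ and $\C^{\geq 0}$ are its aisle and coaisle, and their intersection is its heart. Each object $N$ has a truncation triangle $\tau_{\leq-1}N\to N\to\tau_{\geq0}N\to(\tau_{\leq-1}N)[1]$. The $t$-structure is \emph{bounded} if each object lies in some $\C^{\geq a}\cap\C^{\leq b}$, and \emph{trivial} if its aisle is $0$ or $\C$.

\subsection{Higher cotorsion pairs}

The next definition is \cite[Definition 3.1]{Z19}, written out for a triangulated category.

\begin{defn}\label{ncot}
Let $n\geq1$. A pair $(\X,\Y)$ of subcategories is an \emph{$n$-cotorsion pair} if $\Ext^i(\X,\Y)=0$ for $1\leq i\leq n$ and
$$\C=\X*\Y[1]*\cdots*\Y[n]=\X[-n]*\cdots*\X[-1]*\Y.$$
Its \emph{core} is $\X\cap\Y$.
\end{defn}

For $n=1$ these are the usual cotorsion pairs. The pair $(\X,\X)$ is an $n$-cotorsion pair exactly when $\X$ is $(n+1)$-cluster tilting \cite{Z19}. Every $t$-structure gives an $n$-cotorsion pair $(\C^{\leq0},\C^{\geq n+1})$ with zero core. Chang-Zhou \cite{CZ24} use the same name for a different notion, which we do not consider.

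\begin{lem}\label{basic}
Let $(\X,\Y)$ be an $n$-cotorsion pair with core $\I$.
\begin{itemize}
\item[$(1)$] $\X=\{N\mid\Ext^i(N,\Y)=0,\ 1\leq i\leq n\}$ and $\Y=\{N\mid\Ext^i(\X,N)=0,\ 1\leq i\leq n\}$. In particular, both are closed under extensions.
\item[$(2)$] $\X\subset\X[-1]*\I$ and $\Y\subset\I*\Y[1]$.
\item[$(3)$] $\C=\X*\I[1]*\cdots*\I[n-1]*\Y[n]$.
\end{itemize}
\end{lem}

\begin{proof}
In (1) and (2) we prove the first statement; the second is dual.

(1) Take a triangle $X\to N\to V\to X[1]$ with $X\in\X$ and $V\in\Y[1]*\cdots*\Y[n]$. If $\Ext^i(N,\Y)=0$ for $1\leq i\leq n$, then $N\to V$ vanishes and $N$ is a summand of $X$.

(2) Let $X\in\X$. Decomposing $X[1]$ and rotating gives a triangle $X\to W\to X'\to X[1]$ with $X'\in\X$ and $W\in\Y*\Y[1]*\cdots*\Y[n-1]$. By (1), $W\in\X$. So $\Hom(W,\Y[i])=0$ for $1\leq i\leq n-1$, and therefore $W$ is a summand of an object of $\Y$. Thus $W\in\I$.

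(3) By (1) and (2), $\Y[j]*\Y[j+1]\subset\I[j]*\Y[j+1]$. Apply this for $j=1,\dots,n-1$.
\end{proof}

\subsection{Extension spaces in subfactor categories}\label{sub}

In this subsection $\C$ is $d$-CY with $d\geq2$, and $n=d-1$. Let $I$ be a \emph{$d$-rigid} object, which means that $\Ext^i(I,I)=0$ for $1\leq i\leq n$. Put $\I=\add I$ and
$$\Z=\{N\mid\Ext^i(I,N)=0,\ 1\leq i\leq n\}=\{N\mid\Ext^i(N,I)=0,\ 1\leq i\leq n\}.$$
The object $I$ is \emph{$d$-cluster tilting} if $\Z=\I$. The following is standard (compare \cite[Section 3]{IY08}).

\begin{lem}\label{approx}
$\C=\I[-n]*\cdots*\I[-1]*\Z=\Z*\I[1]*\cdots*\I[n]$. Consequently every object has a left $\Z$-approximation, and $\C$ is $d$-generated if it has a $d$-cluster tilting object.
\end{lem}

\begin{proof}
Starting from any $N_0$, form triangles $N_{j+1}\to I_j\to N_j\to N_{j+1}[1]$ in which $I_j\to N_j$ is a right $\I$-approximation. Then $\Ext^1(I,N_{j+1})=0$, and $\Ext^{i+1}(I,N_{j+1})\cong\Ext^i(I,N_j)$ for $1\leq i<n$. Hence $N_n\in\Z$ and $N_0\in\I*\cdots*\I[n-1]*\Z[n]$. This gives the first equality, and the second is dual. Since $\Hom(\I[-i],\Z)=0$ for $1\leq i\leq n$, the first equality provides left $\Z$-approximations.
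\end{proof}

By \cite[Theorems 4.2 and 4.7]{IY08}, the additive quotient $\C_I=\Z/\I$ is a $d$-CY triangulated category with the following structure. Its shift $\sh1$ is defined by triangles
$$M\longrightarrow I_M\longrightarrow M\sh1\stackrel{\gamma_M}{\longrightarrow}M[1]$$
whose first map is a left $\I$-approximation. On morphisms $a\colon M\to M'$ it is defined by $\gamma_{M'}\circ a\sh1=a[1]\circ\gamma_M$. A triangle $M\to E\to N\stackrel{h}{\to}M[1]$ of $\C$ with $M,E,N\in\Z$ induces a triangle $M\to E\to N\stackrel{c}{\to}M\sh1$ of $\C_I$ with $\gamma_Mc=h$.

For $j\geq1$, composing with $M\sh{j}\to M\sh{j-1}[1]\to\cdots\to M[j]$ gives a map
$$\theta_j\colon\Hom_{\C_I}(N,M\sh j)\longrightarrow\Hom_\C(N,M[j]).$$
It is well defined because $\Ext^1(\I,\Z)=0$. The formula for $a\sh1$ shows that
\begin{equation}\label{mult}
\theta_{j+1}(g\sh j\circ f)=\theta_1(g)[j]\circ\theta_j(f)\qquad\text{for }f\colon N\to M\sh j,\ g\colon M\to M'\sh1 .
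\end{equation}
The bijectivity in the next lemma is \cite[Lemma 4.8]{IY08}. We also need the borderline degree $d$.

\begin{lem}\label{theta}
The map $\theta_j$ is bijective for $1\leq j\leq n$ and injective for $j=d$.
\end{lem}

\begin{proof}
For $M,N\in\Z$ and $i\geq0$ there is an exact sequence
$$\Hom(N,I_M[i])\to\Hom(N,M\sh1[i])\to\Hom(N,M[i+1])\to\Hom(N,I_M[i+1]).$$
Let $i=0$. The last term vanishes, and $I_M\to M\sh1$ is a right $\I$-approximation because $\Ext^1(\I,M)=0$. So $\theta_1$ is bijective. For $1\leq i\leq n$ the middle map is injective, and it is bijective if $i<n$. Finally, $\theta_j$ is $\theta_1$ followed by such middle maps for $i=1,\dots,j-1$.
\end{proof}

\section{Generation and Calabi-Yau dimension}

We fix in this section an integer $d\geq1$ and a $t$-structure $(\C^{\leq0},\C^{\geq0})$ on $\C$. For a subcategory $\G$ we put
$$\G_+=\add\{\tau_{\geq0}G\mid G\in\G\}.$$
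We first show that generation in $d$ steps passes to the coaisle.

\begin{lem}\label{trunc}
If $\C=\smd(\G*\G[1]*\cdots*\G[d-1])$, then
$$\C^{\geq0}\subset\smd(\G_+*\G_+[1]*\cdots*\G_+[d-1]).$$
\end{lem}

\begin{proof}
We claim that each $K\in\G*\cdots*\G[j]$ fits into a triangle $U\to K\to V\to U[1]$ with $U\in\C^{\leq-1}$ and $V\in\G_+*\cdots*\G_+[j]$. For $j=0$ take the truncation triangle.

Let $j\geq1$. Then $K$ is the cone of a morphism $G[j-1]\to K'$ with $G\in\G$ and $K'\in\G*\cdots*\G[j-1]$. Choose $U'\to K'\to V'\to U'[1]$ by induction. We have $V'\in\C^{\geq1-j}$ and $(\tau_{\leq-1}G)[j-1]\in\C^{\leq-j}$, so there are no non-zero morphisms from the latter object to $V'$. Hence there is a commutative square
$$\begin{array}{ccc}
G[j-1]&\longrightarrow&K'\\
\downarrow&&\downarrow\\
(\tau_{\geq0}G)[j-1]&\longrightarrow&V'.
\end{array}$$
Let $V$ be the cone of the lower row, so that $V\in\G_+*\cdots*\G_+[j]$. The $3\times3$ lemma \cite[Proposition 1.1.11]{BBD82} gives a triangle $U\to K\to V\to U[1]$ in which $U$ is an extension of $(\tau_{\leq-1}G)[j]$ by $U'$. So $U\in\C^{\leq-1}$, and the claim holds.

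Now let $N\in\C^{\geq0}$, and choose a split epimorphism $K\to N$ with $K\in\G*\cdots*\G[d-1]$. Since $\Hom(U,N)=0$, it factors through $V$. Thus $N$ is a summand of $V$.
\end{proof}

From now on in this section, we assume that $\C$ has a Serre functor $\Se$ with
\begin{equation}\label{serre}
\Se(\C^{\leq0})\subset\C^{\leq-d}.
\end{equation}
In a $d$-CY category this holds for every $t$-structure.

\begin{prop}\label{heart}
Suppose that $\C=\smd(\G*\G[1]*\cdots*\G[d-1])$. Suppose also that each object of $\C$ has non-zero morphisms to only finitely many indecomposable objects of $\G_+$, up to isomorphism. Then the heart is zero.
\end{prop}

\begin{proof}
For $0\leq j\leq d-1$ put $\A_j=\Se^{-1}(\G_+[j])$. By Serre duality and the finiteness assumption, every object has a right $\A_j$-approximation. Moreover
\begin{equation}\label{inside}
\A_j[1]\subset\C^{\geq0}.
\end{equation}
Indeed, for $X\in\C^{\leq-1}$ and $Y\in\G_+$ we have
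$$\Hom\big(X,\Se^{-1}(Y[j])[1]\big)\cong\Hom(\Se X[-1],Y[j]).$$
This vanishes, since $\Se X[-1]\in\C^{\leq-d}$ by \eqref{serre} and $Y[j]\in\C^{\geq1-d}$.

Let $N_0$ be an object of the heart. For $j=0,\dots,d-1$ construct triangles
$$A_j\longrightarrow N_j\stackrel{\varphi_j}{\longrightarrow}N_{j+1}\longrightarrow A_j[1]$$
whose first map is a right $\A_j$-approximation. Let $\varphi\colon N_0\to N_d$ be the composite of the $\varphi_j$, and let $Q$ be its cone. The octahedral axiom gives $Q\in\A_0[1]*\cdots*\A_{d-1}[1]$. By \eqref{inside}, both $Q$ and $N_d$ lie in $\C^{\geq0}$.

By construction, $\Hom(\Se^{-1}(Y[j]),\varphi_j)=0$ for all $Y\in\G_+$. By Serre duality this says that $\Hom(\varphi_j,Y[j])=0$ for all $Y\in\G_+$. On the other hand, Lemma \ref{trunc} applies to $N_d$ and gives
$$N_d\in\smd(\G_+*\G_+[1]*\cdots*\G_+[d-1]).$$
So $\varphi=0$ by Lemma \ref{ghost}(1). Therefore $N_0$ is a summand of $Q[-1]\in\C^{\geq1}$. As $N_0\in\C^{\leq0}$, we get $N_0=0$.
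\end{proof}

We can now prove the key result of the paper.

\begin{thm}\label{key}
Let $\C$ have a Serre functor and a $t$-structure satisfying \eqref{serre}.
\begin{itemize}
\item[$(1)$] If $\C$ is $d$-generated, then the heart is zero.
\item[$(2)$] If the $t$-structure is bounded and $\C\neq0$, then $\dim\C\geq d$.
\end{itemize}
\end{thm}

\begin{proof}
(1) Apply Proposition \ref{heart} with $\G=\add T$. Here $\G_+=\add\tau_{\geq0}T$ has finitely many indecomposable objects.

(2) Suppose that $\dim\C<d$. Then $\C=\smd(\G*\G[1]*\cdots*\G[d-1])$ with $\G=\add\{G[m]\mid m\in\mathbb Z\}$ for some $G$. Let $N\in\C$. Both $G$ and $N$ are bounded. For $m\gg0$ we therefore have $\tau_{\geq0}(G[m])=0$. For $m\ll0$ we have $\tau_{\geq0}(G[m])=G[m]$ and $\Hom(N,G[m])=0$. So Proposition \ref{heart} applies and the heart is zero. By boundedness $\C=0$, a contradiction.
\end{proof}

For the standard $t$-structure on a smooth projective variety $Z$ of dimension $d$, part (2) recovers Rouquier's inequality $\dim D^b(\coh Z)\geq d$ \cite{R08}. The bound is attained for every $d$, even among Calabi-Yau categories. This is shown by the next example, whose method is that of \cite[Section 5]{BFK14}.

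\begin{exm}\label{sharp}
Let $k=\mathbb C$ and
$$R=k[x_0,\dots,x_d,y]/(x_0^{2d+2}+\cdots+x_d^{2d+2}+y^2),\qquad \deg x_i=1,\quad\deg y=d+1.$$
Then $Z=\operatorname{Proj}R$ is a smooth double cover of $\mathbb P^d$ with trivial canonical bundle. So $D^b(\coh Z)$ is $d$-CY and has a bounded $t$-structure. We check that its dimension is at most $d$.

Let $L$ be the abelian group generated by $\vec x_0,\dots,\vec x_d,\vec y$ with relations $(2d+2)\vec x_i=2\vec y$. It grades $R$. Let $A$ be the path algebra of a quiver of type $A_{2d+1}$, and put $B=A^{\otimes d}$. By \cite{O09} and \cite{FU11} respectively, the stable categories of graded Cohen-Macaulay modules satisfy
$$\underline{\mathrm{CM}}^{\mathbb Z}R\simeq D^b(\coh Z),\qquad \underline{\mathrm{CM}}^{L}R\simeq D^b(\operatorname{mod}A\otimes B).$$
The degree map $L\to\mathbb Z$ is surjective with finite kernel. Hence every object of the first category is a summand of one obtained from the second by coarsening the grading, and it suffices to bound the dimension of the second.

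The algebra $B$ has a bimodule resolution of length $d$ with terms in $\add(B\otimes_kB)$. So every $M\in D^b(\operatorname{mod}A\otimes B)$ is built in $d+1$ steps from $\add(M\otimes_kB)$, where the first factor is regarded as a complex of $A$-modules. Such a complex is a sum of shifts of the finitely many indecomposable $A$-modules. Thus $\dim D^b(\coh Z)\leq d$.
\end{exm}

\begin{rem}
Two questions remain open. We do not know whether part (1) of Theorem \ref{key} stays true for $d$-CY categories which are only $e$-generated for some $e>d$. We also do not know whether, in part (2), boundedness can be weakened to the heart being non-zero.
\end{rem}

\section{Classification of cotorsion pairs in $\C$}

Throughout this section $\C$ is a $d$-generated $d$-CY category. By Lemma \ref{approx}, this includes every $d$-CY category with a $d$-cluster tilting object. We determine the $t$-structures of $\C$ and then its $(d-1)$-cotorsion pairs. Here is the first main result.

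\begin{thm}\label{tstr}
Let $\C$ be a $d$-generated $d$-CY category, $d\geq1$, with blocks $\B_1,\dots,\B_m$. Then $\C$ has exactly $2^m$ $t$-structures, given by
$$\C^{\leq0}=\bigoplus_{j\in J}\B_j,\qquad\C^{\geq0}=\bigoplus_{j\notin J}\B_j,\qquad J\subseteq\{1,\dots,m\}.$$
\end{thm}

\begin{proof}
These pairs are clearly $t$-structures. Conversely, any $t$-structure has zero heart by Theorem \ref{key}(1). For $N\in\C^{\leq0}$ the object $\tau_{\geq0}N$ lies in the heart, so $\C^{\leq0}=\C^{\leq-1}$. Hence $\C^{\leq0}$ and $\C^{\geq0}$ are stable under $[1]$ and $[-1]$, and $\Hom(\C^{\leq0},\C^{\geq0})=0$. The Calabi-Yau property then gives $\Hom(\C^{\geq0},\C^{\leq0})=0$. So all truncation triangles split, and each block lies in one of the two subcategories.
\end{proof}

\begin{cor}\label{cortriv}
Let $d\geq2$. An indecomposable $d$-CY category with a $d$-cluster tilting object has only the two trivial $t$-structures.
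\end{cor}

\begin{rem}
One cannot replace the object by a subcategory in Corollary \ref{cortriv}. The algebraic triangulated category generated by a $d$-spherical object is indecomposable and $d$-CY. It has $d$-cluster tilting subcategories \cite{HJ15} as well as non-trivial $t$-structures \cite{HJY13}.
\end{rem}

Now let $d\geq2$ and $n=d-1$. To apply Theorem \ref{tstr} to $n$-cotorsion pairs, we need to know that their cores are finite and that reduction preserves our hypothesis. The proof of the first fact does not use the Calabi-Yau property.

\begin{prop}\label{core}
The core $\I$ of any $n$-cotorsion pair $(\X,\Y)$ in $\C$ is $\add I$ for a $d$-rigid object $I$.
\end{prop}

\begin{proof}
It suffices to show that $\I$ has finitely many indecomposable objects. By Lemma \ref{basic}(3),
$$T\in\W_0*\W_1[1]*\cdots*\W_n[n],\qquad\W_j=\add W_j,$$
for objects $W_0,\dots,W_n$ such that $W_j\in\X$ for $j<n$ and $W_j\in\Y$ for $j>0$. We have $\C=\smd(\T[-n]*\cdots*\T[-1]*\T)$. So $\C=\smd\mathcal P$, where $\mathcal P$ is the $*$-product of the factors $\W_j[j-p]$, $0\leq j,p\leq n$, ordered first by decreasing $p$ and then by increasing $j$. Call $j-p$ the degree of such a factor.

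Suppose that $\W_j[j-p]$ comes before $\W_{j'}[j'-p']$ and has strictly larger degree. Then $p>p'$ and $j>j'$, so $W_j\in\Y$ and $W_{j'}\in\X$. The integer $e=(j-p)-(j'-p')+1$ satisfies $2\leq e\leq j-j'\leq n$. Thus
$$\Hom\big(\W_{j'}[j'-p'],\W_j[j-p+1]\big)=\Ext^e(\W_{j'},\W_j)=0.$$
When two such factors are adjacent, their product therefore consists of direct sums, and interchanging them can only enlarge the whole product. Sorting by degree in this way, we obtain
$$\mathcal P\subset\U*(\W_n*\cdots*\W_0)*\V,$$
where $\U$ and $\V$ are the products of the factors of negative and of positive degree.

Each factor of $\U$ lies in $\X[-i]$, and each factor of $\V$ lies in $\Y[i]$, for some $1\leq i\leq n$. Hence $\Hom(\U,\I)=0=\Hom(\I,\V)$. Moreover $\Ext^1(W_{j'},W_j)=0$ for $j'<j$, so the middle product is contained in $\W=\add(W_0\oplus\cdots\oplus W_n)$.

Let $M\in\I$. It is a summand of an object of $\U*\W*\V$. Since $\Hom(M,\V)=0$, it is a summand of an object of $\U*\W$. Since $\Hom(\U,M)=0$, it is a summand of an object of $\W$. So $\I\subset\W$.
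\end{proof}

\begin{prop}\label{reduce}
For every $d$-rigid object $I$, the category $\C_I$ is $d$-generated.
\end{prop}

\begin{proof}
We use the notation of Subsection \ref{sub}. Let $T\to T'$ be a left $\Z$-approximation, which exists by Lemma \ref{approx}. Given $N_0\in\Z$, form triangles in $\C$
$$N_{j+1}\longrightarrow T_j\stackrel{a_j}{\longrightarrow}N_j\stackrel{h_j}{\longrightarrow}N_{j+1}[1],\qquad0\leq j<d,$$
where $a_j$ is a right $\add(T'\oplus I)$-approximation. If $N_j\in\Z$, then $N_{j+1}\in\Z$. Indeed, $\Ext^1(I,N_{j+1})=0$ because $\Hom(I,a_j)$ is surjective and $T_j\in\Z$. For $2\leq i\leq n$, the space $\Ext^i(I,N_{j+1})$ lies between $\Ext^{i-1}(I,N_j)=0$ and $\Ext^i(I,T_j)=0$ in an exact sequence.

Every morphism $T\to N_j$ factors through $T'$, and hence through $a_j$. So $\Hom(T[j],h_j[j])=0$. By Lemma \ref{ghost}(2),
$$h_{d-1}[d-1]\circ\cdots\circ h_1[1]\circ h_0=0.$$

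Let $N_{j+1}\to T_j\to N_j\stackrel{c_j}{\to}N_{j+1}\sh1$ be the induced triangles in $\C_I$, and put
$$c=c_{d-1}\sh{d-1}\circ\cdots\circ c_1\sh1\circ c_0\colon N_0\longrightarrow N_d\sh d.$$
Since $\theta_1(c_j)=h_j$, formula \eqref{mult} gives $\theta_d(c)=0$. Hence $c=0$ by Lemma \ref{theta}. So in $\C_I$ the object $N_0$ is a summand of the cocone of $c$. By the octahedral axiom, this cocone lies in $\add T'*\add T'\sh1*\cdots*\add T'\sh{d-1}$.
\end{proof}

In particular, $\C_I$ has finitely many blocks. For a set $J$ of these blocks, let $\X_I(J)$ be the subcategory of those objects of $\Z$ whose image in $\C_I$ lies in the sum of the blocks in $J$. Write $J^c$ for the complement of $J$. We arrive at the second main result.

\begin{thm}\label{class}
Let $\C$ be a $d$-generated $d$-CY category with $d\geq2$. Then
$$(I,J)\longmapsto\big(\X_I(J),\X_I(J^c)\big)$$
is a bijection from the set of pairs $(I,J)$, where $I$ is a basic $d$-rigid object (possibly zero, taken up to isomorphism) and $J$ is a set of blocks of $\C_I$, to the set of all $(d-1)$-cotorsion pairs in $\C$. The pair attached to $(I,J)$ has core $\add I$. In particular, if $\C_I$ has $m$ blocks, then exactly $2^m$ pairs have this core.
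\end{thm}

\begin{proof}
We first show that $\X=\X_I(J)$ and $\Y=\X_I(J^c)$ form an $n$-cotorsion pair. Clearly $\X\cap\Y=\I$, and every object of $\Z$ is the direct sum of an object of $\X$ and an object of $\Y$. By Lemma \ref{theta}, $\Ext^i(\X,\Y)=0$ for $1\leq i\leq n$.

For $Y\in\Y$, the cocone of a right $\I$-approximation of $Y$ lies in $\Z$ and is isomorphic to $Y\sh{-1}$ in $\C_I$, so it lies in $\Y$. Thus $\Y\subset\I*\Y[1]$, and so $\Z\subset\X*\Y[1]$. Also $\Y*\I=\Y$, since $\Ext^1(\I,\Y)=0$. Lemma \ref{approx} now gives
$$\C=\Z*\I[1]*\cdots*\I[n]\subset\X*\Y[1]*\I[1]*\cdots*\I[n]\subset\X*\Y[1]*\cdots*\Y[n].$$
The other equality in Definition \ref{ncot} is dual. So the map is well defined. It is injective, because the core determines $I$ and then $\X$ determines $J$.

Conversely, let $(\X,\Y)$ be an $n$-cotorsion pair. By Proposition \ref{core}, its core is $\I=\add I$ for a basic $d$-rigid object $I$. As $I\in\Y$, we have $\I\subset\X\subset\Z$. So $\X$ is the preimage of its image $\overline\X$ in $\C_I$. We claim that $\overline\X$ is the aisle of a $t$-structure.

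By Lemma \ref{basic}(2), each $X\in\X$ fits into a triangle $X\to I'\to X'\to X[1]$ with $I'\in\I$ and $X'\in\X$. Then $X\sh1\cong X'$ in $\C_I$, so $\overline\X\sh1\subset\overline\X$.

Next let $N\in\Z$, and take a triangle $K\to X\to N\to K[1]$ with $X\in\X$ and $K[1]\in\Y[1]*\cdots*\Y[n]$. Then $\Ext^1(\X,K)=0$, and in particular $\Ext^1(I,K)=0$. For $2\leq i\leq n$, the space $\Ext^i(I,K)$ lies between $\Ext^{i-1}(I,N)=0$ and $\Ext^i(I,X)=0$ in an exact sequence. Hence $K\in\Z$, and there is a triangle
$$X\longrightarrow N\longrightarrow K\sh1\longrightarrow X\sh1$$
in $\C_I$. By Lemma \ref{theta}, $\Hom_{\C_I}(\overline\X,K\sh1)=0$. This proves the claim.

The category $\C_I$ is $d$-CY, and it is $d$-generated by Proposition \ref{reduce}. By Theorem \ref{tstr}, $\overline\X$ is a sum of blocks, that is, $\X=\X_I(J)$ for some $J$. Now $(\X,\Y)$ and $(\X,\X_I(J^c))$ are both $n$-cotorsion pairs, so $\Y=\X_I(J^c)$ by Lemma \ref{basic}(1).
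\end{proof}

Exchanging $J$ and $J^c$ gives the following symmetry.

\begin{cor}
Let $(\X,\Y)$ be a $(d-1)$-cotorsion pair in $\C$. Then $(\Y,\X)$ is one too, and $\X$ and $\Y$ are functorially finite.
\end{cor}

\begin{proof}
The first assertion is immediate from Theorem \ref{class}. By Definition \ref{ncot}, the left member of an $n$-cotorsion pair is contravariantly finite and the right member is covariantly finite.
\end{proof}

\begin{exm}
Theorems \ref{tstr} and \ref{class} apply to the following categories. Those in (1)--(3) are $d$-CY and have a $d$-cluster tilting object.
\begin{itemize}
\item[$(1)$] The higher cluster categories $D^b(\operatorname{mod}kQ)/\tau^{-1}[d-1]$ of acyclic quivers \cite{K05}. For connected $Q$ they are indecomposable, so all their $t$-structures are trivial.
\item[$(2)$] The generalized cluster categories $\operatorname{per}\Gamma/D_{\mathrm{fd}}\Gamma$ of Amiot \cite{Ami09} and Guo \cite{G11}. Here $\Gamma$ is a homologically smooth, bimodule $(d+1)$-CY dg algebra with $H^{>0}\Gamma=0$ and $H^0\Gamma$ finite dimensional. For $d=2$ these include the cluster categories of marked surfaces studied in \cite{ZZZ12}.
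\item[$(3)$] The stable categories of Cohen-Macaulay modules over isolated quotient singularities $\mathbb C[[x_0,\dots,x_d]]^G$, where $G\subset\mathrm{SL}_{d+1}(\mathbb C)$ is finite (see \cite{IY08}).
\item[$(4)$] All $d$-CY categories with finitely many indecomposable objects. They are $1$-generated, whether or not they have a $d$-cluster tilting object. For $d=2$ compare \cite{CZ16}.
\end{itemize}
\end{exm}

\begin{rem}
For $d=2$, Theorem \ref{class} describes all cotorsion pairs. For $d\geq3$ it describes the $(d-1)$-cotorsion pairs. Among the ordinary cotorsion pairs we then determine only those with zero core, since these are the ones given by $t$-structures (Lemma \ref{basic}(2) with $n=1$).
\end{rem}

\end{document}
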